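\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Euler's Theorem with Manifolds\\ for Regular CW-Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A strongly connected, pure $n$-dimensional regular CW-complex is even if and only if it can be traversed, once over each $n$-cell, by a closed connected {\it manifold}. Hammack and Kainen obtained a pseudomanifold. The manifold can be given nearly linear size, and linear size when the complex has bounded degree.
\end{abstract}

\section{Introduction}

A closed trail through all the edges of a multigraph is a map from the circle that passes once over each edge. By Euler's theorem, a connected multigraph admits such a map exactly when its degrees are even.

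Hammack and Kainen extended this to regular CW-complexes. In dimension 2 they replace the circle by a closed surface \cite{hk2}. In dimension $n$ they replace it by a pseudomanifold \cite{hk}, and they point out in \cite{hk2} that for $n>2$ their gluing need not produce a manifold.

Here we obtain a closed connected manifold in every dimension. It passes once over each $n$-cell, and it crosses the $(n{-}1)$-cells as prescribed by any one of their Euler covers, which it has as a quotient. Its size exceeds that of the complex by at most a polylogarithmic factor. The map is allowed to collapse parts of the manifold that lie over the $(n{-}2)$-skeleton, and we show that this cannot be avoided. The main outside ingredient is Thom's realization of mod 2 homology classes \cite{thom}, which we apply to a single finite complex in each dimension.

Section 2 gives the definitions and states the results. Section 3 proves three lemmas, and Section 4 builds the manifold and proves the theorems. Section 5 describes earlier work, and Section 6 gives an application and a question.

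\section{Definitions and main result}

Our terms are those of \cite{hk}. Throughout, $n\ge 2$, and an {\bf n-complex} is a finite $n$-dimensional regular CW-complex $K$, with closed cells and skeleta $K^r$. Cells of dimensions $n$, $n{-}1$ and $n{-}2$ are {\bf facets}, {\bf sides} and {\bf corners}. The complex is {\bf pure} if its facets cover it, and {\bf even} if every side lies in an even number of facets. It is {\bf s-connected} (strongly connected) if any two facets are linked by a sequence of facets in which consecutive terms share a side. A {\bf pseudomanifold} is a pure s-connected complex with exactly two facets at each side. A {\bf flag} is a chain of cells, one of each dimension, so the flags are the facets of the barycentric subdivision $\sd K$. We put
\[
U(K):=K\setminus K^{n-2}.
\]

A {\bf gluing} of a pure even complex $K$ divides the facets at each side into pairs. Give each pair its own copy of the side, leaving $K^{n-2}$ alone. This yields a complex $P$ and a map $\varphi:P\to K$ that is bijective on facets and takes each cell homeomorphically onto a cell. When $P$ is a pseudomanifold, $\varphi$ is an {\bf Euler cover}. Theorem 1 of \cite{hk} says that three conditions on a pure s-connected complex are equivalent: being even, being a facet-disjoint union of minimal even complexes (circlets), and having an Euler cover.

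All maps are continuous. A map $g$ is a {\bf homeomorphism over} a set $A$ if it restricts to a homeomorphism $g^{-1}(A)\to A$. It is {\bf monotone} if it is onto and has connected fibers. PL means piecewise linear, and PL manifolds are triangulated combinatorially.

A {\bf manifold tour} of $K$ is a map $f:M\to K$, where $M$ is a closed connected PL $n$-manifold, such that
\begin{enumerate}
\item[(a)] $f$ is a homeomorphism over the interior of each facet,
\item[(b)] the preimages of these interiors have dense union in $M$,
\item[(c)] $f$ is locally injective on $f^{-1}(U(K))$.
\end{enumerate}
For $n=1$ these conditions would describe a closed Eulerian trail, and for $n=2$ the surfaces of \cite{hk2} satisfy them. Our main result follows.

\begin{theorem}\label{main}
For each $n\geq2$ there is a constant $C_n$ with this property. Let $K$ be a pure, s-connected $n$-complex with $N$ flags, at most $\Delta$ of which contain any one cell. The following are equivalent:
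\begin{enumerate}
\item[{\em (i)}] $K$ is even,
\item[{\em (ii)}] $K$ has a manifold tour,
\item[{\em (iii)}] $K$ has a manifold tour $f:M\to K$ in which $M$ has at most $C_nN(\log\Delta)^n$ facets, and at most $C_n$ at any vertex.
\end{enumerate}
Moreover, given any Euler cover $\varphi:P\to K$, one can take $f=\varphi\circ g$ in {\em (iii)}, where $g:M\to P$ is monotone and is a homeomorphism over $U(P)$. If $K$ is simplicial, one can also make $f^{-1}(K^{n-1})$ an $(n{-}1)$-dimensional subcomplex of $M$ on which $f$ is simplicial.
\end{theorem}

Since $\varphi$ has finite fibers, $P$ is recovered from $f$ by shrinking each component of each fiber to a point. Thus every Euler cover comes from a manifold tour.

Two further results mark the limits of Theorem \ref{main}. The first shows that $U(P)$ cannot be enlarged to $P\setminus P^{n-3}$, even after subdivision.

\begin{theorem}\label{sharp}
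Let $n\ge3$, and let the pseudomanifold $K$ be any simplicial subdivision of the join $S^{n-3}*\R P^2$. Every manifold tour of $K$ has an infinite fiber over an interior point of some corner.
\end{theorem}

The second concerns the directed form of Euler's theorem. An orientation of the facets is {\bf balanced} if each side receives its two orientations from equally many facets. A tour is {\bf oriented} if $M$ is oriented and the homeomorphisms in (a) preserve orientation. The threshold below is inherited from Thom's work.

\begin{theorem}\label{directed}
For $n\le6$, a pure s-connected $n$-complex with oriented facets has an oriented manifold tour if and only if the orientation is balanced. For every $n\ge7$, some balanced simplicial $n$-pseudomanifold has no oriented manifold tour.
\end{theorem}

\section{Some properties of manifolds and pseudomanifolds}

Coefficients are in $\Z_2$ unless stated otherwise, and constants in $O(\cdot)$ depend only on $n$. Auxiliary manifolds may be empty or disconnected. We use three known facts.
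\begin{enumerate}
\item[(T)] For a compact polyhedral pair $(Q,A)$, every class in $H_k(Q,A)$ is the image of the fundamental class of a compact smooth (hence PL) $k$-manifold $W$ under a map $(W,\partial W)\to(Q,A)$ \cite{thom,cf}.
\item[(F)] For a simplicial map defined on a compact PL manifold $A$, the fiber over an interior point of a $d$-simplex is a PL manifold of codimension $d$. Its boundary is its intersection with $\partial A$ \cite{wi}.
\item[(G)] If two compact PL $k$-manifolds meet in a compact PL $(k{-}1)$-manifold that lies in the boundary of each, then their union is a PL $k$-manifold \cite{rs}. Its boundary is found by adding the two boundaries as mod 2 chains.
\end{enumerate}

Maps between compact metric spaces are closed. Hence such a map is a homeomorphism over any set over which it is bijective. Also, if it is monotone then connected sets have connected preimages, so composites of monotone maps are monotone.

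The first lemma is Thom's theorem in the form of a ``mock bundle'' \cite{brs}.

\begin{lemma}\label{blocks}
Let $X$ be a finite regular complex of convex polytopes, glued affinely along faces. Let $X_0\supseteq X^{m-1}$ be a subcomplex, and let $u$ be a cellular $m$-cocycle vanishing on $X_0$. There are a compact polyhedron $\Xi$ and a PL map $p:\Xi\to X$ such that, for each cell $E$, the {\bf block} $p^{-1}(E)$ is a compact PL manifold of dimension $\dim E-m$ with boundary $p^{-1}(\partial E)$. The block is empty if $E\subseteq X_0$, and it has $u(E)$ points modulo $2$ if $\dim E=m$.
\end{lemma}

\begin{proof}
Take a PL embedding of $X$ in some $\R^d$. Let $R$ and $R_0\subset\Int R$ be regular neighborhoods of $X$ and $X_0$, and put $Q=R\setminus\Int R_0$. Excision and Lefschetz duality give
\[
H^m(X,X_0)\cong H^m(R,R_0)\cong H^m(Q,\partial R_0)\cong H_{d-m}(Q,\partial R).
\]
By (T), the class corresponding to $u$ is represented by a PL map $w:(W,\partial W)\to(Q,\partial R)$.

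Define $\psi:W\times X\to\R^d$ by $\psi(y,x)=w(y)-x$. Triangulate $W\times X$ and a large cube so that $\psi$ is simplicial and each $W\times E$ is a subcomplex. Choose $z$ near $0$ in the interior of a $d$-simplex. Let $\Xi=\psi^{-1}(z)$, and let $p$ be the projection to $X$.

Since $w(\partial W)$ misses $X$ and $w(W)$ misses $X_0$, the set $\Xi$ misses $\partial W\times X$ and $W\times X_0$ when $z$ is small. Now (F), applied to $W\times E$, shows that the blocks are manifolds with the stated boundaries. If $\dim E=m$, then $\partial E\subseteq X_0$, and the block consists of the transverse intersections of $E$ with a small translate of $w$. By duality their number is $u(E)$ modulo 2.
\end{proof}

The next two lemmas are needed only for complexes that are not simplicial. They remove the effect of subdividing.

\begin{lemma}\label{unsubdivide}
Let $P$ be an $n$-pseudomanifold and $L=\sd P$. There is a monotone map $\pi:P\to P$ that is a homeomorphism over $U(P)$ and satisfies $\pi^{-1}(U(P))\subseteq U(L)$.
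\end{lemma}

\begin{proof}
Let $\Gamma\subset L$ be the graph spanned by the barycenters of the sides and facets of $P$. We first find a homeomorphism $k$ of $P$ with $k(\Gamma)\subset U(L)$.

In each side $s$, move the barycenter to a point $d_s$ interior to an $(n{-}1)$-simplex of $L$, by a homeomorphism fixing $\partial s$. Extend by the identity on $P^{n-2}$ and conically over the facets. In a facet $\sigma$, the graph now consists of radii from the barycenter to the points $d_s$. The interior of $\sigma$ meets $L^{n-2}$ within the cone on $Y=(\sd\partial\sigma)^{n-3}$. For $n=2$ this cone is just the barycenter.

Identify $\partial\sigma$ with the unit sphere and, radially, $\sigma$ with the unit ball. If $n\ge3$, then $\partial\sigma\setminus Y$ is a connected manifold of dimension at least 2. So the identification can be chosen to put all the $d_s$ in one small round cap that misses $Y$. Choose $b\ne0$ in the open ball with direction in this cap. If $n=2$, choose $b$ in the open disk and off the lines through $0$ and the $d_s$. In both cases the segments $[b,d_s]$ miss $L^{n-2}$. The homeomorphism $tx\mapsto(1-t)b+tx$, where $|x|=1$ and $0\le t\le1$, fixes $\partial\sigma$ and takes the radii to these segments. Doing this in each facet gives $k$.

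Every point of $P$ has the form $(1-t)x+ty$, with $x\in\Gamma$ and $y\in P^{n-2}$ in a common simplex of $L$. Here $t$ is a continuous function, and $x,y$ are unique when $0<t<1$. By compactness, $k(\{t\le\varepsilon\})\subset U(L)$ for some $0<\varepsilon<1$. Let $q:P\to P$ replace $t$ by $\min(1,t/\varepsilon)$. It is a homeomorphism over $U(P)=\{t<1\}$, whose preimage is $\{t<\varepsilon\}$. Its fiber over $y\in P^{n-2}$ is a union of segments ending at $y$. Take $\pi=q\circ k^{-1}$.
\end{proof}

\begin{lemma}\label{dense}
Let $M$ be a closed $n$-manifold and $P$ an $n$-pseudomanifold. If some monotone map $M\to P$ is a homeomorphism over $U=U(P)$, then there is such a map under which $U$ has dense preimage.
\end{lemma}

\begin{proof}
Let $g_0$ be the given map, let $A_0=\emptyset$, and let $B_1,B_2,\dots$ be a base of nonempty open sets for $M$. We define compact sets $A_j\subset U$ and maps $g_j$, each the composite of $g_0$ with a homeomorphism of $M$.

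Given $g_j$ and $A_j$, pick $y\in B_{j+1}$. If $g_j(y)\in U$, put $g_{j+1}=g_j$. Otherwise take a connected open neighborhood $O$ of $g_j(y)$ that misses $A_j$ and has diameter less than $2^{-j}$. The open set $g_j^{-1}(O)$ is connected and meets $g_j^{-1}(U)$, so some homeomorphism $h$ supported in it moves $y$ into $g_j^{-1}(U)$. Put $g_{j+1}=g_j\circ h$. In either case, choose $A_{j+1}$ so that its interior contains $A_j$, the point $g_{j+1}(y)$, and all points at distance at least $2^{-j}$ from $P^{n-2}$.

The $g_j$ converge uniformly to a map $g$. It agrees with $g_j$ on $g_j^{-1}(A_j)$ and sends no other point into $\Int A_j$. So $g$ is a homeomorphism over $U$, and hence is onto. The set $g^{-1}(U)$ meets every $B_j$.

Suppose a fiber $g^{-1}(x)$ is covered by disjoint open sets $V,V'$ and meets both. Take a connected open neighborhood $O$ of $x$ whose closure misses $g(M\setminus(V\cup V'))$. For large $j$, the connected set $g_j^{-1}(O)$ lies in $V\cup V'$ and meets both, which is impossible. So $g$ is monotone.
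\end{proof}

\section{Machinery and proof of main theorem}

We first build a small manifold that covers each facet an odd number of times, and then convert it into a tour.

A {\bf complex of simplexes} is a regular complex whose cells are simplexes, glued affinely along faces. An Euler cover of a simplicial complex is an example. A map between such complexes is {\bf simplicial} if it takes each simplex affinely onto a simplex, and it is {\bf odd} if each facet of the target is the image of an odd number of facets. Composites of odd maps are odd. Sending the barycenter of each simplex to one of its vertices gives a simplicial map $\sd P\to P$, which is odd by Sperner's lemma. We write $\sigma+v$ and $\sigma-v$ for adding and deleting a vertex.

\begin{proposition}\label{odd}
Let $L$ be a pure even simplicial $n$-complex whose vertices are colored $0,\dots,n$, with every color appearing in every facet. Suppose $L$ has $N$ facets, at most $\Delta$ at any vertex. Then there is an odd simplicial map $M_0\to L$, where $M_0$ is a closed PL $n$-manifold with $O(N(\log\Delta)^n)$ facets and $O(1)$ at any vertex.
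\end{proposition}

\begin{proof}
The plan is to replace the cone dual to each simplex $\sigma$ by a manifold $F_\sigma$, assembled from a fixed finite supply of blocks.

\smallskip\noindent
(1) {\it The supply of blocks.} Let $T$ be a triangle and $T^{n+1}$ the product of $n+1$ copies. Form a complex $X$ with one cell $(E,c)$, a copy of $E$, for every face $E$ of $T^{n+1}$ (including $T^{n+1}$ itself) and every cellular $(n{+}1)$-cocycle $c$ on $E$. The faces of $(E,c)$ are the cells $(E',c|_{E'})$, for $E'$ a face of $E$. The cells with $c=0$ form a subcomplex $X_0\supseteq X^n$. For $\dim E=n+1$, put $u(E,c)=c(E)$. This is a cocycle because each $c$ is one.

Apply Lemma \ref{blocks} with $m=n+1$, and fix a triangulation of $\Xi$ in which the blocks are subcomplexes. All of this depends only on $n$.

\smallskip\noindent
(2) {\it Manifolds over boxes.} Let $D$ be a polygon triangulated by diagonals. A proper 3-coloring of its vertices identifies its triangles with $T$, consistently on common edges. So each cell of the product $D^{n+1}$ is identified with a face of $T^{n+1}$. A {\bf box} is a product $B\subseteq D^{n+1}$ in which each factor is an edge or a subpolygon of the triangulation.

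An $(n{+}1)$-cocycle $c$ on $B$ defines a map $\kappa:B\to X$ that takes each cell $E$ to $(E,c|_E)$. Put
\[
F(B,c):=\{(b,\xi)\in B\times\Xi:\ \kappa(b)=p(\xi)\}.
\]
The part over a cell is a copy of a block, and is empty if $c$ vanishes on that cell.

We claim that $F(B,c)$ is a compact PL manifold of dimension $\dim B-n-1$, whose boundary is the part over $\partial B$. If $B$ is a single cell, this is Lemma \ref{blocks}. Otherwise cut one factor along a diagonal. This splits $B$ into two smaller boxes whose intersection is a box of codimension 1 in the boundary of each. The claim follows by induction and (G).

\smallskip\noindent
(3) {\it The cocycles.} At most $(n\Delta)^2$ other vertices of $L$ lie within distance 2 of a given vertex. So we can greedily assign labels $\lambda(v)\in\{1,\dots,r\}$, where $r=(n\Delta)^2+1$, such that
\begin{equation}\label{labels}
\text{distinct vertices at distance at most 2 have distinct labels.}
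\end{equation}

Let $\ell=\lceil\log_2r\rceil=O(\log\Delta)$. Build $D$ from an edge $e_0$ in $\ell$ rounds. The first attaches a triangle to $e_0$, and each later round attaches a triangle to every edge created in the previous round. Besides $e_0$, the polygon has $2^\ell$ boundary edges; call $r$ of them $e_1,\dots,e_r$. A strip of $\ell$ triangles leads from $e_0$ to $e_j$. Let $\alpha_j$ be the 1-cochain supported on $e_0$, $e_j$ and the diagonals between consecutive triangles of this strip. Every triangle has zero or two such edges, so $\alpha_j$ is a cocycle.

For a facet $a$ of $L$ with vertex $a_i$ of color $i$, let
\[
\alpha_a:=\alpha_{\lambda(a_0)}\times\cdots\times\alpha_{\lambda(a_n)}.
\]
This is an $(n{+}1)$-cocycle on $D^{n+1}$. It is supported on products of $n+1$ edges, so it vanishes on every cell that has a vertex as a factor.

Let $\sigma$ be a nonempty simplex of $L$. Let $B_\sigma$ be the box whose $i$th factor is $e_{\lambda(v)}$ if $\sigma$ has a vertex $v$ of color $i$, and is $D$ otherwise. Put
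\[
c_\sigma:=\sum_{a\supseteq\sigma}\alpha_a\big|_{B_\sigma},\qquad F_\sigma:=F(B_\sigma,c_\sigma).
\]
Then $F_\sigma$ is a manifold of dimension $n-\dim\sigma$. If $\sigma$ is a facet, $F_\sigma$ is an odd number of points. For a vertex set $\sigma$ that is not a simplex, put $F_\sigma=\emptyset$.

No part of $F_\sigma$ lies over a cell with a vertex factor. So $\partial F_\sigma$ lies over the {\it walls} of $B_\sigma$, obtained by replacing a factor $D$, say the $i$th, by a boundary edge $e$. There are three cases.
\begin{itemize}
\item Suppose $e=e_0$. The restriction of $\alpha_a$ to the wall depends only on the side $a-a_i$. This side contains $\sigma$ and lies in an even number of facets, so $c_\sigma$ vanishes on the wall.
\item Suppose $e=e_{\lambda(v)}$, where $v$ has color $i$ and $\sigma+v$ is a simplex. Only the terms with $\lambda(a_i)=\lambda(v)$ survive, and by \eqref{labels} these have $a_i=v$. So the wall is $B_{\sigma+v}$ and $c_\sigma$ restricts to $c_{\sigma+v}$.
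\item On any other wall, every term of $c_\sigma$ vanishes.
\end{itemize}
Therefore
\begin{equation}\label{bdry}
\partial F_\sigma=\bigcup_{v\notin\sigma}F_{\sigma+v}.
\end{equation}

\smallskip\noindent
(4) {\it Assembly.} If $v$ is a vertex of a simplex $\sigma$, then $F_\sigma$ is the part of $F_v$ over $B_\sigma$. For a neighbor $w\notin\sigma$ of $v$, we have
\begin{equation}\label{meet}
F_\sigma\cap F_{v+w}=F_{\sigma+w}\quad\text{in }F_v.
\end{equation}
Indeed, if $\sigma$ has a vertex of the same color as $w$, its label differs from $\lambda(w)$. Then every cell common to the two boxes has a vertex factor, and both sides are empty. Otherwise the left side is the part of $F_\sigma$ over a wall. By \eqref{labels}, $w$ is the only neighbor of $v$ with its label, so the cases above give \eqref{meet}.

Form $M_0$ from the disjoint union of the $F_v$ by identifying the two copies of $F_{v+w}$ for each edge $vw$. By \eqref{meet} this identification is transitive. So each $F_v$ embeds in $M_0$, and there $F_\sigma=\bigcap_{v\in\sigma}F_v$.

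For disjoint vertex sets $\sigma$ and $S$, where $\sigma$ may be empty, put $Y(\sigma,S)=\bigcup_{v\in S}F_{\sigma+v}$. We claim that this is a compact PL manifold of dimension $n-|\sigma|$, with boundary
\[
\bigcup_{v\in S,\ w\notin\sigma\cup S}F_{\sigma+v+w}.
\]
For $|S|=1$ this is \eqref{bdry}. When a vertex $w$ is added to $S$, the manifolds $Y(\sigma,S)$ and $F_{\sigma+w}$ meet in $Y(\sigma+w,S)$. By induction on $|S|$, this is a manifold of one lower dimension lying in both boundaries, so (G) proves the claim. Taking $\sigma=\emptyset$ and $S$ the set of all vertices shows that $M_0$ is a closed PL $n$-manifold.

\smallskip\noindent
(5) {\it Size.} The triangulated blocks make $M_0$ a complex of simplexes $\mathcal T$. We give it the triangulation $\sd\mathcal T$. A top cell of $B_v$ has $n$ triangle factors, and $\alpha_a$ vanishes on it unless each of them lies in the corresponding strip. So each pair $v\in a$ accounts for at most $\ell^n$ nonempty $n$-dimensional blocks, and there are at most $(n+1)N\ell^n$ in all. Each has $O(1)$ facets.

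A point of $M_0$ lies in at most $n+1$ of the $F_v$. In each it lies over at most $2^n$ top cells, since none of its coordinates is a vertex of $D$. So every vertex of $M_0$ is in $O(1)$ facets.

\smallskip\noindent
(6) {\it The map.} For a simplex $\tau$ of $\mathcal T$, the set $\{v:\tau\subseteq F_v\}$ is a simplex of $L$. This assignment reverses inclusions, so it defines a simplicial map $\rho:\sd\mathcal T\to\sd L$. It takes $F_\sigma$ into the cone $\sigma^*$ spanned by the barycenters of the simplexes containing $\sigma$.

Both $F_\sigma$ and $\sigma^*$ have dimension $n-\dim\sigma$. Let brackets denote the sum of the simplexes of that dimension. From \eqref{bdry} and the evenness of $L$,
\[
\partial[F_\sigma]=\sum_v[F_{\sigma+v}],\qquad \partial[\sigma^*]=\sum_v[(\sigma+v)^*],
\]
where the sums run over the $v\notin\sigma$ with $\sigma+v\in L$. We claim that $\rho_\#[F_\sigma]=[\sigma^*]$. This holds for facets by (3). For other $\sigma$, downward induction shows that the two chains have the same boundary. A cone of positive dimension has no nonzero top-dimensional cycle, so they are equal.

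Summing over the vertices of $L$ shows that $\rho$ is odd. Compose it with an odd map $\sd L\to L$.
\end{proof}

\begin{proposition}\label{convert}
Let the $n$-pseudomanifold $P$ be a complex of simplexes, and let $\rho:M_0\to P$ be an odd simplicial map from a closed PL $n$-manifold. Then there are a closed connected PL $n$-manifold $M$ and a monotone map $g:M\to P$ that is a homeomorphism over $U(P)$, such that $g^{-1}(P^{n-1})$ is an $(n{-}1)$-dimensional subcomplex on which $g$ is simplicial. From $M_0$ to $M$, the number of facets and the largest number at a vertex grow by a factor $O(1)$.
\end{proposition}

\begin{proof}
We change the manifold and the map in stages, always calling them $M$ and $\rho$. A facet of $M$ is {\bf degenerate} if its image is not a facet.

Let $\theta:\tau\to\tau'$ be a simplicial isomorphism between distinct facets, with $\rho\circ\theta=\rho|_\tau$. To insert a {\bf tube}, delete the interiors of $\tau$ and $\tau'$ and attach $\partial\tau\times[0,3]$ by the identity at one end and by $\theta$ at the other. Triangulate its three unit layers without further vertices, and put $\rho(x,t)=\rho(x)$. The result is a simplicial complex, $\rho$ is simplicial, and the new facets are degenerate. It is a closed PL manifold even if $\tau$ meets $\tau'$. Indeed, the outer layers can be regarded as collars inside $\tau$ and $\tau'$, so we have removed two disjoint balls and joined their boundaries by a cylinder.

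\smallskip\noindent
(1) {\it One facet over each facet.} Over each facet of $P$, pair off all but one of the nondegenerate facets, and join each pair by a tube.

\smallskip\noindent
(2) {\it Room for more tubes.} For a cell $\sigma$ of $P$ with $\dim\sigma<n$, define a graph $G_\sigma$. Its vertices are the facets of $M$ whose images contain $\sigma$, and its edges are the sides whose images contain $\sigma$. Fix a vertex $v_\sigma$ of $\sigma$. Call a facet {\bf $\sigma$-standard} if it maps onto $\sigma$ and has just one vertex over each vertex of $\sigma$ other than $v_\sigma$. Any two such facets can be joined by a tube.

Given a vertex $u$ of a facet $\tau$, we may replace $\tau$ by the cone on $\partial\tau$ from a new vertex $z$, with $\rho(z)=\rho(u)$. The pieces are $\tau_w=\tau-w+z$, for $w\in\tau$. The piece $\tau_u$ has the same image as $\tau$. Every other piece $\tau_w$ is degenerate, and it shares with $\tau_u$ a side whose image is $\rho(\tau_w)$. So this move preserves (1). In each $G_\sigma$ that contains $\tau$, it replaces $\tau$ by a connected subgraph, and it does not split or merge components.

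Suppose $\sigma\subseteq\rho(\tau)$. Choose a face of $\tau$ that maps isomorphically to $\sigma$, and let $u$ be its vertex over $v_\sigma$. In $n-\dim\sigma$ moves we can replace the vertices outside this face, one at a time, by new vertices over $v_\sigma$. This produces a $\sigma$-standard piece. The piece $\tau_u$ from the first move is left intact, so the process can be repeated inside it.

In this way, inside every facet $\tau$ present after (1), reserve two $\sigma$-standard pieces for each $\sigma\subseteq\rho(\tau)$ with $\dim\sigma<n$. Every component of $G_\sigma$ now contains two reserved $\sigma$-standard facets.

\smallskip\noindent
(3) {\it Connected fibers.} For each $\sigma$, list the components that $G_\sigma$ has after (2). Join each to the next by a tube between reserved $\sigma$-standard facets, using no facet twice. We show that all the $G_\sigma$ are then connected.

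Let $O_\sigma\subseteq M$ be the union of the open simplexes whose closures have images containing $\sigma$. It is open. Deleting $M^{n-2}$ cannot disconnect a connected open set, so the components of $O_\sigma$ correspond to those of $G_\sigma$.

A tube between $\sigma$-standard facets $\tau,\tau'$ affects $O=O_{\sigma'}$ only if $\sigma'\subseteq\sigma$. In that case it replaces $O\cap\tau$ and $O\cap\tau'$ by $(O\cap\partial\tau)\times[0,3]$. If $O\cap\partial\tau$ is connected, this joins the components containing $\tau$ and $\tau'$, and it neither splits nor creates a component.

Now $O\cap\partial\tau$ is the union of the convex sets $Q_w=O\cap(\tau-w)$, for $w\in\tau$. Let $u,u'$ be two vertices of $\tau$ over $v_\sigma$. Then $Q_u$ is nonempty. For $w\ne u$ we have $\rho(\tau-u-w)=\rho(\tau-w)$, unless $w=u'$ and $\sigma$ is a side. Apart from that exception, $Q_u$ therefore meets every nonempty $Q_w$. Suppose that $\sigma$ is a side and $\sigma'\ne\sigma$. If $v_\sigma\notin\sigma'$, then $Q_u$ still meets $Q_{u'}$. If $v_\sigma\in\sigma'$, take $w$ with $\rho(w)\notin\sigma'$; then $Q_w$ meets both. Hence $O\cap\partial\tau$ is connected unless $\sigma'=\sigma$ is a side.

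Finally, let $s$ be a side. Only the tubes made for $s$ affect $G_s$. In this graph the two nondegenerate facets have degree 1 and all the others have degree 2. So its components are one path and some cycles, and each tube splices a cycle into another component. At the end $G_s$ is a single path.

For $x\in\Int\sigma$, the fiber $\rho^{-1}(x)$ is the union of the nonempty convex sets $\tau\cap\rho^{-1}(x)$, for $\tau\in G_\sigma$, and adjacent ones meet. So $\rho$ is monotone and $M$ is connected. The triangulation of $M$ is now final. Each of (1), (2) and (3) replaced each facet by $O(1)$ facets, which gives the bounds.

\smallskip\noindent
(4) {\it Absorbing the degenerate facets.} We maintain a subcomplex $Z\subseteq\rho^{-1}(P^{n-1})$ and a monotone map $g:M\to P$ such that $g=\rho$ on $Z$, and $g$ takes $M\setminus Z$ homeomorphically onto $P\setminus P^{n-1}$. Initially $Z=\rho^{-1}(P^{n-1})$ and $g=\rho$.

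Suppose $Z$ contains a facet, and choose one whose image $\sigma$ has the largest dimension. Follow a path in $G_\sigma$ from it to a nondegenerate facet. Where the path first leaves $Z$, we find facets $\tau\subseteq Z$ and $\tau'\not\subseteq Z$ with a common side $\eta$. By maximality, $\rho(\tau)=\rho(\eta)=\sigma$. Let $Z'$ be the subcomplex $Z\setminus(\Int\tau\cup\Int\eta)$.

The vertex $u$ of $\tau$ opposite $\eta$ has the same image as some vertex $w$ of $\eta$. For $x\in\Int\eta$, let $J_x$ be the segment that crosses $\tau$ from $x$, parallel to $wu$. The map $\rho$ is constant on $J_x$. Let $\delta(x)$ be half the least barycentric coordinate of $x$ in $\eta$, and let $I_x$ be the segment that runs from $x$ a fraction $\delta(x)$ of the way to the barycenter of $\tau'$. Write the points of $I_x\cup J_x$ as $(x,t)$, where $t$ runs linearly over $[-1,0]$ on $I_x$ and over $[0,1]$ on $J_x$, with $(x,0)=x$.

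The set $A=\Int\eta\times[-1,1)$ is closed in $M\setminus Z'$, and its frontier there is $\{t=-1\}$. Its part with $t\geq0$ is $Z\setminus Z'$. So the formula
\[
h(x,t)=\bigl(x,(t-1)/2\bigr)
\]
on $A$, extended by the identity, defines a homeomorphism $h:M\setminus Z'\to M\setminus Z$. Put $g'=g\circ h$ on $M\setminus Z'$ and $g'=\rho$ on $Z'$.

Since $g'=g$ off $A$, continuity need only be checked along sequences $y_j=(x_j,t_j)\in A$ that tend to some $y\in Z'$. We may assume that $x_j\to x\in\eta$. If $x\in\Int\eta$, then $t_j\to1$, and if $x\in\partial\eta$, then $\delta(x_j)\to0$. In both cases $h(y_j)\to x$ and $\rho(y_j)\to\rho(x)$. Hence $g'(y_j)\to g(x)=\rho(x)=\rho(y)$, as required.

The only fibers over $P^{n-1}$ that change are those over $\Int\sigma$. Each loses the relative interiors of a convex cell and of a free face of that cell. This is an elementary collapse, so $g'$ is monotone.

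Repeat until $Z$ has no facets. For a side $s$ of $P$, the path $G_s$ has one more edge than it has inner vertices. Each step with $\sigma=s$ removed one inner vertex and one edge from $Z$, and the other steps removed none. So exactly one open simplex of $Z$, a side, remains over $\Int s$. Thus $g$ is bijective, and hence a homeomorphism, over $U(P)$.
\end{proof}

The theorems now follow.

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(iii) (even implies a small tour). By \cite[Theorem 1]{hk}, $K$ has an Euler cover. Let $\varphi:P\to K$ be any one, and let $L=\sd P$. Then $L$ is a simplicial pseudomanifold with $N$ facets, at most $\Delta$ at any vertex. Color its vertices by the dimensions of the corresponding cells. Proposition \ref{odd} gives an odd map $M_0\to L$.

If $K$ is simplicial, compose this with an odd map $L\to P$ and apply Proposition \ref{convert} to get $g:M\to P$. In general, apply Proposition \ref{convert} to $M_0\to L$, compose the result with the map $\pi$ of Lemma \ref{unsubdivide}, and use Lemma \ref{dense} to get $g$.

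In both cases $M$ satisfies the bounds in (iii), and $g$ is a monotone map that is a homeomorphism over $U(P)$, with $g^{-1}(U(P))$ dense. The map $\varphi$ is a homeomorphism over each open facet. It is locally injective on $U(P)$, since the two facets at a side of $P$ have distinct images. So $f=\varphi\circ g$ is a manifold tour with the additional properties stated.

(iii)$\Rightarrow$(ii) is immediate.

(ii)$\Rightarrow$(i) (a tour implies even). By (a), the cellular cycle $f_*[M]\in H_n(K)$ has coefficient 1 on every facet. So the sum of all facets has boundary zero modulo 2, which says that $K$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $f:M\to K$ be a tour. The set $U=U(K)$ is a manifold, so by (c) and invariance of domain, $f$ is a local homeomorphism on $f^{-1}(U)$. By (a) and compactness, $f$ is onto and is a homeomorphism over $U$.

An interior point $x$ of a corner is a manifold point of $K$. It has a decreasing base of neighborhoods $O_j$ with $O_j\cap U$ connected. By (b), $f^{-1}(x)$ is the intersection of the closures of the sets $f^{-1}(O_j\cap U)$, so it is connected. Suppose that all such fibers are finite. Then they are single points, and $f$ is a homeomorphism over $K\setminus K^{n-3}$.

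Take an $(n{-}3)$-simplex of $K$ in $S^{n-3}$. Its open star, with the simplex itself deleted, misses $K^{n-3}$ and is homeomorphic to $\R P^2\times\R^{n-2}$. Let $R$ correspond to $\R P^2\times\{0\}$. The Poincar\'e dual of $f^{-1}(R)$ in $M$ is obtained by pulling back the Thom class of $R$, which lies in $H^{n-2}(K,K\setminus R)$. It therefore comes from $H^{n-2}(K)$. This group is zero, as $K$ is the $(n{-}2)$-fold suspension of $\R P^2$. So $f^{-1}(R)$ is null-homologous in $M$.

But $f^{-1}(R)$ has a product neighborhood, so the orientation class $w_1(M)$ restricts on it to $w_1(\R P^2)$. Hence $w_1(M)^2$ takes the value 1 on $f^{-1}(R)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{directed}]
We use two further results of Thom \cite{thom} (see also \cite[Theorem 1.2]{ga2}). Every integral homology class of dimension at most 6 in a finite complex is the image of the fundamental class of a closed oriented smooth manifold, and some 7-dimensional class is not.

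An oriented tour makes the sum of the oriented facets an integral cycle, so balance is necessary.

Now assume balance. Among the gluings that pair facets inducing opposite orientations, choose one for which $P$ has the fewest s-connected components. If there are several, then at some side of $K$ two pairs lie in different components. Exchange partners between these pairs, keeping the orientations opposite. The dual multigraph of a pseudomanifold has no bridge \cite[Lemma 3]{hk}, so the two components merge, a contradiction. Thus $P$ is an oriented pseudomanifold.

For $n\le6$, Thom's result and simplicial approximation give a simplicial map $M_0\to\sd P$ of degree 1, with $M_0$ closed and oriented. A tube preserves the orientation of the manifold if its map $\theta$ reverses orientation. In step (1) of Proposition \ref{convert}, we ensure this by pairing facets of opposite sign. In step (3), we ensure it by exchanging two vertices over $v_\sigma$ if necessary. Continuing as in the proof of Theorem \ref{main}, we get a tour by an orientable $M$. Since $U(P)$ is connected, one orientation of $M$ agrees with those of all the facets.

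Every integral class is a sum of images of oriented simplicial pseudomanifolds. So Thom's example gives such a pseudomanifold $Q$, of dimension 7, that receives no map of degree 1 from a closed oriented smooth manifold. For $n\ge7$, triangulate $Q\times(S^1)^{n-7}$. An oriented tour of this product would have degree 1. After PL approximation, its fiber over a generic point of the torus would be a closed oriented PL 7-manifold, by (F), mapping to $Q$ with degree 1. This is impossible, since PL 7-manifolds are smoothable \cite{hm}.
\end{proof}

\section{Historical Context}

The earlier work falls into four parts: (1) extensions of Euler's theorem, (2) realization of cycles by manifolds, (3) bounds on size, and (4) the techniques we have borrowed.

(1) Gluings, circlets and Euler covers, as used here, are from Hammack and Kainen \cite{hk2,hk}. Their theorem supplies the pseudomanifold with which our proof starts. In a different line of generalization, a tour remains a cyclic sequence of vertices. See Glock, Joos, K\"uhn and Osthus \cite{gjko} and, for triangulated surfaces, Harlander and Quatrone \cite{hq}.

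(2) Steenrod asked which homology classes are images of manifolds. Thom \cite{thom} showed that all mod 2 classes are, and Sullivan \cite{su} recast the problem as one of resolving the singularities of a pseudomanifold. The bare existence of a manifold that maps homeomorphically over $U(P)$ can be extracted from this theory by a relative bordism argument, and we regard it as folklore. That argument gives no bound on size, and it gives neither density nor connected fibers.

The closest construction is Gaifullin's \cite{ga}. From an oriented pseudomanifold he builds an explicit manifold that is a finite covering off the codimension-2 skeleton. Its cells are indexed by families of involutions, and it realizes a multiple of the cycle that is in general very large. Theorem \ref{main} gives up orientation and has multiplicity one and nearly linear size.

(3) Gromov suggested that a null-cobordant manifold of bounded geometry and volume $V$ should bound one of volume $O(V)$. Chambers, Dotterrer, Manin and Weinberger \cite{cdmw} obtained $O(V^{1+\varepsilon})$ for smooth manifolds, and Manin and Weinberger \cite{mw} did so for PL manifolds and for pseudomanifolds. See Lim \cite{lim} for recent work on this problem. The results of \cite{cdmw,mw} concern fillings and assume bounded geometry, whereas Proposition \ref{odd} removes singularities and allows any $\Delta$.

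Berdnikov \cite[Theorem 3.1]{be} showed that a simplicial $n$-complex with $N$ simplexes is homotopy equivalent to a complex of bounded degree with $O(N(\log N)^{n-1})$ simplexes. This is the nearest precedent for our polylogarithmic factor. It does not produce an $n$-manifold.

(4) Assembling manifolds from blocks is the method of Buoncristiano, Rourke and Sanderson \cite{brs}. Pulling back from one finite classifying complex to control size is a central idea of \cite{cdmw,mw}. Our product of binary trees of triangles resembles the range trees of computational geometry \cite{bentley}. Cancelling preimages in pairs goes back to Hopf's degree theory (see \cite{ep}), and the last step of Lemma \ref{dense} is a classical fact about limits of monotone maps \cite{wh}.

\section{Discussion}

Proposition \ref{odd} needs no connectedness, so it gives a quantitative answer to Steenrod's question modulo 2. Take a simplicial mod 2 cycle of dimension $n$ with $N$ facets, at most $\Delta$ at any vertex, and apply the proposition to the barycentric subdivision of its support. It shows that the cycle is the simplicial image of the fundamental cycle of a closed PL manifold with $O(N(\log\Delta)^n)$ facets. If only a continuous map is wanted, one can apply Berdnikov's theorem first and then the case of bounded $\Delta$. This gives the alternative bound $O(N(\log N)^{n-1})$.

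Our proof gives no useful value for $C_n$, which depends on the blocks supplied by Thom's theorem. Once those blocks are fixed, the manifold is built by an explicit procedure. When $K$ is not simplicial, the bound concerns the triangulation of $M$ only, since Lemmas \ref{unsubdivide} and \ref{dense} give maps that are merely continuous.

When $K$ is simplicial, the tours of Theorem \ref{main} have a side of $M$ over each side of $P$, so $M$ has at least as many facets as $K$. For such tours and bounded $\Delta$, the size is therefore optimal up to a constant factor. We do not know whether the logarithmic factor can be removed in general. In dimension 2, if the bound at the vertices is dropped, the surfaces of \cite{hk2} show that it can.

\end{document}
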